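\documentclass[11pt]{article}
\usepackage[width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathbb J}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Kur}{\mathrm{Kur}}
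\newcommand{\wt}{\widetilde}

\begin{document}
\title{The period map for generically symplectic\\ generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deformations of a compact stable generalized complex manifold $M$ are parametrized by their periods in $H^2(M\setminus D,\CC)$, where $D$ is the anticanonical divisor. We remove the stability hypothesis, allowing $D$ to have arbitrary singularities and multiplicities. We show that the period map always has a holomorphic section, with the three-form flux fixed or varying, and that it is an isomorphism under a condition in complex codimension two. In dimension four we prove that all deformations are unobstructed if $D$ is reduced, and that otherwise some blow-up of $M$ is obstructed.
\end{abstract}
\tableofcontents

\section*{Introduction}

A generalized complex structure $\JJ$ on a manifold $M$ with closed 3-form $H$ determines a section $s$ of its anticanonical bundle. Away from the zero set $D$ of $s$, the structure is described by a complex 2-form $\sigma$ with symplectic imaginary part, and it is called \emph{stable} if $s$ vanishes transversely. For compact stable structures, Cavalcanti and Gualtieri \cite{CG} proved that the periods of $\sigma$ identify the Kuranishi space with a neighbourhood of zero in $H^2(M\setminus D,\CC)$, and they gave a similar description when $H$ varies. The case of fixed $H$ is also due to Goto \cite{Goto}.

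In this paper we assume only that $M\setminus D$ is dense. Our main result, Theorem~\ref{main}, is that \emph{the period map of every compact generically symplectic structure has a holomorphic section}. Thus every small class in $H^2(M\setminus D,\CC)$ is the period of a deformation. At the same time, $[H]$ may be moved in any direction which vanishes on $M\setminus D$, and no other direction is possible. Nothing is assumed about the dimension of $M$ or about the singularities and multiplicities of $D$. At the formal level we also obtain uniqueness: logarithmic deformations are classified by their periods (Theorem~\ref{formal}). It follows that the period map is an isomorphism as soon as its derivative is injective. This is the case, for instance, if $\JJ$ is stable outside complex codimension three (Corollary~\ref{torelli}).

One cannot ask that \emph{all} deformations be unobstructed, and in real dimension four we locate the failure. If $D$ is reduced, then the Kuranishi space is smooth of dimension $b_2(M\setminus D)+\chi(D)$ and $\JJ$ deforms to a stable structure (Theorem~\ref{four}). If it is not, then blowing up enough points of $D$ gives an obstructed structure (Theorem~\ref{obstructed}).

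The closest earlier result is that of Matviichuk, Pym and Schedler \cite{MPS}, which extends work of Ran \cite{Ran}. For holomorphic Poisson structures with reduced normal crossings divisor, they construct a formal section of the period map and describe the whole deformation space, which may be singular. Pym and Schedler \cite{PS} proved injectivity of the derivative for holonomic Poisson structures with normal divisor, and studied the Poisson cohomology of surfaces with reduced divisor. Cavalcanti, Klaasse and Witte \cite{CKW} showed that four-dimensional structures with reduced normal crossings divisor deform to stable ones.

The proof begins, as in \cite{CG}, by adding a logarithmic form to $\sigma$. Suitable forms exist only outside a set $Z$ of complex codimension at least three, and the problem is to extend the deformation across $Z$. This reduces to a nonlinear $\delbar$-equation near $Z$, related to the equations in \cite{Hitchin,FM,KV}. We would like to solve it on a resolution of $D$, but Poisson structures need not lift to resolutions. Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ}, extending Polishchuk \cite{Pol}, found that in a Poisson threefold weighted blow-ups simplify a Poisson surface until only Du Val points remain. We need a statement of this kind transverse to $Z$, in any dimension and for total transforms, and we prove it directly.

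\medskip
\noindent{\it Organization of the paper:}

\noindent Section~\ref{s1} treats logarithmic forms for singular divisors. In Section~\ref{s2} we use them to deform $\JJ$ away from $Z$, and give a local criterion for extension across $Z$. Section~\ref{s3} verifies this criterion. The results on the period map are proved in Section~\ref{s4}, and those on four-manifolds in Section~\ref{s5}.

\section{Singular anticanonical divisors}\label{s1}

We refer to \cite{Gu} for generalized complex geometry. Let $L\subset\TT_\CC M=T_\CC M\oplus T^*_\CC M$ be the $+i$-eigenbundle of $\JJ$, with anchor $a$ and elliptic complex $(\Omega_L^\bullet,d_L)$. Throughout, $\JJ$ is \emph{generically symplectic}, meaning that $U=M\setminus D$ is dense, and $j:U\to M$ is the inclusion. Over $U$ the bundle $L$ is the graph of $\sigma$, we have $d\sigma=H$, and $a^*$ identifies the de Rham complex with $\Omega^\bullet_L$. We put $P=(\bar\sigma-\sigma)^{-1}$, a constant multiple of the real Poisson structure of $\JJ$.

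\subsection{Local models}

By Bailey's theorem \cite{Bailey}, each point has a neighbourhood which is equivalent, by a diffeomorphism and a B-field, to the product $B\times B'$ of a polydisc $B$ with holomorphic Poisson structure $\pi$ and a symplectic ball $B'$. We call this a \emph{chart}. On $B$ we have
\[
L=T^{0,1}\oplus\mathrm{graph}(\pi),\qquad \sigma=\pi^{-1},\qquad P=\bar\pi-\pi,
\]
the section $s$ is the Pfaffian of $\pi$, and $\Omega^\bullet_L$ is the Dolbeault resolution of $(\wedge^\bullet\sT_B,[\pi,\cdot])$. The factor $B'$ contributes its de Rham complex, and so does not affect local cohomology. We say that $D$ is \emph{reduced} if the Pfaffians are.

We write $f$ for a reduced local equation of $D$, whatever the multiplicities of the Pfaffian. A holomorphic vector field which preserves $\pi$ is logarithmic, that is, it preserves the ideal $(f)$. This applies to Hamiltonian vector fields, so that $\pi(d\log f)$ is holomorphic. It then applies also to $\pi(d\log f)$, and to the modular vector field $g\mapsto\operatorname{div}\pi(dg)$.

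A closed set $A\subset M$ is \emph{analytic of codimension $\geq k$} if in each chart it is the product of $B'$ with an analytic subset of $B$ of complex codimension $\geq k$. For open sets $S\subset V$, let $H^i_L(V,S)$ be the cohomology of
\[
\Omega^i_L(V)\oplus\Omega^{i-1}_L(S),\qquad \delta(p,q)=(d_Lp,\ p|_S-d_Lq).
\]

\begin{lemma}\label{hartogs}
If $A$ is analytic of codimension $\geq k$, then $H^i_L(V,V\setminus A)=0$ for $i<k$, and $V\mapsto H^k_L(V,V\setminus A)$ is a sheaf.
\end{lemma}
\begin{proof}
In a chart, the local cohomology sheaves of $\OO_B$ with supports in $A$ vanish in degrees below $k$ \cite{Scheja}. Hence so do those of the complex $\wedge^\bullet\sT_B$. Now apply the local-to-global spectral sequence.
\end{proof}

\subsection{Logarithmic forms}

Let $T(-\log D)$ be the sheaf of smooth complex vector fields preserving the ideal generated by $s$. Smooth germs are faithfully flat over analytic germs \cite[Ch.~VI]{Mal}. In a chart, $T(-\log D)$ is therefore the sum of $T^{0,1}B$, $T_\CC B'$ and $C^\infty\otimes_\OO\sT_B(-\log D)$, where $\sT_B(-\log D)$ is the sheaf of holomorphic logarithmic vector fields, and it is locally free exactly where the latter is.

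\begin{definition}
A point of $M$ is \emph{tame} if it has a neighbourhood on which $T(-\log D)$ is locally free and the cup product $\wedge^2R^1j_*\CC\to R^2j_*\CC$ is surjective. We write $M'$ for the tame locus and call $Z=M\setminus M'$ the \emph{wild locus}.
\end{definition}

Normal crossings points are tame. Over $M'$ we have a Lie algebroid $T(-\log D)$, whose forms we call \emph{logarithmic}.

\begin{lemma}\label{tame}
The wild locus is analytic of codimension $\geq3$. Over $M'$, the anchor of $L$ factors through $T(-\log D)$, and $P$ is a section of $\wedge^2T(-\log D)$.
\end{lemma}
\begin{proof}
The sheaf $\sT_B(-\log D)$ is reflexive \cite{Saito}, hence locally free outside an analytic set of codimension $\geq3$. The cokernel of the cup product is constructible, so the closure of its support is analytic.

Outside codimension three, $D$ is locally topologically the product of a ball with a plane curve germ, with branches $f_1,\dots,f_l$ say. The second homology of the complement is generated by the tori $T_1,\dots,T_l$ around the components of the link, subject to $\sum T_i=0$. Since linking numbers of branches are positive, $d\log f_i\wedge d\log f_k$ has opposite nonzero integrals over $T_i$ and $T_k$ for $i\neq k$, and it has zero integral over the other tori. So these forms span $H^2$.

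The anchor factors because Hamiltonian vector fields are logarithmic. For the same reason, $\pi$ is a section of $\wedge^2\sT_B(-\log D)$ away from the singular points of $f=0$. By Hartogs' theorem it is so throughout the tame locus.
\end{proof}

\begin{definition}
A logarithmic 2-form on an open subset of $M'$ is \emph{admissible} if it is locally of the form $\sum\alpha_i\wedge\alpha_i'+d\gamma+b$, where $\alpha_i,\alpha_i'$ are closed logarithmic 1-forms, $\gamma$ is a logarithmic 1-form and $b$ is a smooth 2-form.
\end{definition}

On a holomorphic Poisson manifold, we call a holomorphic form on the complement of $D$ \emph{strongly logarithmic} if it has logarithmic poles on one, hence any, log resolution of $D$. By Hartogs' theorem such a form is logarithmic on the tame locus.

\begin{proposition}\label{adm}
Let $V\subset M'$ be open.
\begin{enumerate}
\item Let $\beta_0$ be a 2-form on $V\setminus D$ such that $d\beta_0$ extends smoothly to $V$. There is an admissible form $\beta$ on $V$ with $\beta-\beta_0$ exact on $V\setminus D$. It is unique up to the derivative of a logarithmic 1-form.
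\item In the holomorphic Poisson case, closed strongly logarithmic 2-forms are admissible. If $V$ is Stein, they represent every class in $H^2(V\setminus D,\CC)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sA^\bullet$ be the complex of sheaves consisting of smooth functions, logarithmic 1-forms, and closed admissible 2-forms. We claim that its cohomology sheaves are $R^ij_*\CC$ for $i\leq 2$. This is clear for $i=0$. Let $f_i$ be the local irreducible factors of $f$. By the Poincar\'e and Dolbeault lemmas, a closed logarithmic 1-form is locally cohomologous to a holomorphic one. The latter has constant residues, so it is cohomologous to a combination of the $d\log f_i$. This settles $i=1$.

For $i=2$, surjectivity holds by tameness. Each local class of $\sA^2$ is represented by a strongly logarithmic form $\sum c_{ik}\,d\log f_i\wedge d\log f_k$. On a log resolution $\hat B$ of a small polydisc, the holomorphic logarithmic complex computes the cohomology of the complement, and $H^1(\hat B,\OO)=0$. Its spectral sequence then shows that a closed strongly logarithmic 2-form which is exact on the complement is the derivative of a strongly logarithmic 1-form. This proves injectivity.

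Thus $\sA^\bullet\cong\tau_{\leq2}Rj_*\CC$. As $\sA^0$ and $\sA^1$ are fine, we obtain
\[
\sA^2(V)/d\sA^1(V)\cong H^2(V\setminus D,\CC),\qquad H^1(V,\sA^2)\hookrightarrow H^3(V\setminus D,\CC).
\]
The differences of local smooth primitives of $d\beta_0$ define a class in $H^1(V,\sA^2)$ with image $\pm[d\beta_0]=0$. Hence $d\beta_0$ has a global admissible primitive, and the first isomorphism gives (1).

The local argument also shows that closed strongly logarithmic 2-forms are admissible, and that the complex of strongly logarithmic forms has cohomology sheaves $R^ij_*\CC$ for $i\leq2$. Its terms are coherent, so (2) follows from Cartan's Theorem B.
\end{proof}

\section{Formal deformations}\label{s2}

\subsection{Families and gauge transformations}

We identify $\bar L$ with $L^*$ by the pairing $\langle X+\xi,Y+\xi'\rangle=\xi(Y)+\xi'(X)$. The graph $L_\eps$ of $\eps\in\Omega^2_L$ is involutive for the closed 3-form $H+\eta$ if and only if its Courant tensor $F(\eps,\eta)\in\Omega^3_L$ vanishes. This tensor is polynomial in $\eta$ and the 1-jet of $\eps$, and
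\begin{equation}\label{F}
F(\eps,\eta)=d_L\eps-a^*\eta+(\text{terms of degree at least two}).
\end{equation}

Let $\mm$ be the maximal ideal of $\CC[[t_1,\dots,t_N]]$. For a vector space $Q$, write $Q\otimes\mm$ for the $Q$-valued power series without constant term. Fix a closed $\eta\in\Omega^3(M,\CC)\otimes\mm$ and abbreviate $F(\eps)=F(\eps,\eta)$. A \emph{family} on an open set $V$, with flux $\eta$, is a solution $\eps\in\Omega^2_L(V)\otimes\mm$ of $F(\eps)=0$.

For $e\in C^\infty(\TT_\CC V)\otimes\mm$, let $\ad_e=[e,\cdot\,]$ be the Dorfman bracket twisted by $H+\eta$. The \emph{gauge transformations} $\exp(\ad_e)$ form a group, by the Campbell--Hausdorff formula, and they act on families. The Courant algebroid axioms show that $\ad_{dv}=0$ for functions $v$, and that $\ad_e$ moves an involutive $L_\eps$ with velocity
\begin{equation}\label{velocity}
-d_{L_\eps}\langle e,\cdot\,\rangle\in\Omega^2_{L_\eps}.
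\end{equation}
In particular $\exp(\ad_e)$ fixes $\eps$ if $e$ is a section of $L_\eps$. If $e\equiv0\bmod\mm^k$, then it takes $\eps$ to $\eps-d_L\langle e,\cdot\,\rangle$ modulo $\mm^{k+1}$.

Let $\beta$ be a series of admissible forms without constant term, with $d\beta=\eta$. Over $U$, the vector $(X+\sigma X)+(Y+\bar\sigma Y)$ lies in the graph of $\sigma+\beta$ exactly when $Y=P\beta(X+Y)$. As in \cite[\S4.2]{CG}, this graph is therefore $L_{\eps_\beta}$, where
\[
\eps_\beta=a^*(\beta+\beta P\beta+\beta P\beta P\beta+\cdots).
\]
By Lemma~\ref{tame} each term is smooth across $D$. So $\eps_\beta$ is a family wherever $\beta$ is defined.

\begin{definition}
A family on $M$ is \emph{logarithmic} if its restriction to $M'$ is gauge equivalent to $\eps_\beta$ for some admissible $\beta$.
\end{definition}

\begin{lemma}\label{moser}
If $\gamma$ is a series of logarithmic 1-forms without constant term, then $\eps_\beta$ and $\eps_{\beta+d\gamma}$ are gauge equivalent.
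\end{lemma}
\begin{proof}
We use Moser's method. Let $L_\tau$ be the bundle defined by $\beta_\tau=\beta+\tau d\gamma$. Its anchor $(1-P\beta_\tau)^{-1}a$ is logarithmic, so $\gamma$ pulls back to a smooth section $\langle e_\tau,\cdot\,\rangle$ of $L_\tau^*$, with $e_\tau$ in $\bar L$. By \eqref{velocity}, the flow of $-\ad_{e_\tau}$ takes $L_0$ to $L_\tau$.
\end{proof}

\subsection{Extension across codimension three}

In the holomorphic factor of a chart, a \emph{tube} with base $W$ is an open set
\[
V=\{(x,w)\in\CC^3\times W:\ |x|<\rho\},\qquad Z\cap V=\{x=0\},
\]
where $(x,w)$ are holomorphic coordinates, $W$ is a polydisc and $|x|=\max|x_i|$. A \emph{shell} in $V$ is a subset $S=\{|x|>r\}$ with $0<r<\rho$. We use the same names for their products with $B'$.

Covering $S$ by the three Stein sets $|x_i|>r$, one finds that $H^k(V,S;\OO)=0$ for $k\neq3$, and that $H^3(V,S;\OO)$ consists of Laurent series in $x$ with all exponents negative and coefficients holomorphic in $w$. The same holds for $r=0$. Consequently holomorphic functions on $S$ extend to $V$, we have $H^1(S,\OO)=0$, and
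\begin{equation}\label{shell}
H^2_L(V,S)=0,\qquad H^3_L(V,V\setminus Z)\subset H^3_L(V,S)\subset H^3(V,S;\OO).
\end{equation}

\begin{lemma}\label{rigid}
Let $S\subset V$ be open sets with $H^2_L(V,S)=0$, and let $1\leq k\leq\infty$. Let $\nu$ be a family on $V$ and $g=\exp(\ad_e)$ a gauge transformation on $S$. Suppose that $\eps\in\Omega^2_L(V)\otimes\mm$ satisfies $F(\eps)\equiv0$ and $\eps|_S\equiv g\nu$ modulo $\mm^k$. Then we may replace $\nu$ by a gauge equivalent family on $V$, and modify $g$ so that $g\nu$ is unchanged, in such a way that $\nu\equiv\eps$ and $e\equiv0$ modulo $\mm^k$.
\end{lemma}
\begin{proof}
Suppose the conclusion holds modulo $\mm^i$, with $i<k$. Let $p$ and $u$ be the degree $i$ parts of $\eps-\nu$ and $\langle e,\cdot\,\rangle|_L$. Then
\begin{equation}\label{lead}
(F(\eps),\ \eps-g\nu)\equiv\delta(p,-u)\mod\mm^{i+1}.
\end{equation}
The left side vanishes, so $(p,-u)=\delta(q,v)$, with $q$ a section of $\bar L$ on $V$ and $v$ a function on $S$. The degree $i$ part of $e+q-dv$ then lies in $L$, so it is the leading term of a section $l$ of $L_\nu$. Replace $\nu$ and $g$ by
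\[
\exp(-\ad_q)\nu\qquad\text{and}\qquad g\exp(-\ad_{l+dv})\exp(\ad_q).
\]
The middle factor fixes $\nu$, so $g\nu$ is unchanged. The conclusion now holds modulo $\mm^{i+1}$. If $k=\infty$, these corrections converge $\mm$-adically.
\end{proof}

\begin{proposition}\label{extend}
Let $\eps'$ be a family on $M'$. Suppose that in each chart a dense subset of the codimension three part of $Z$ is covered by tubes, each carrying a family which is gauge equivalent to $\eps'$ on some shell. Then $\eps'$ is gauge equivalent to the restriction of a family on $M$, which is unique up to gauge equivalence.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemmas~\ref{hartogs} and~\ref{rigid}. For existence, suppose inductively that $\eps\in\Omega^2_L(M)\otimes\mm$ agrees with $\eps'$ on $M'$ modulo $\mm^k$. As $M'$ is dense, $F(\eps)\equiv0\bmod\mm^k$. By \eqref{F} and density, the degree $k$ part $o$ of $(F(\eps),\eps-\eps')$ is a cocycle for the pair $(M,M')$. If $o=\delta(p,q)$, then $\eps-p$ and $\exp(\ad_q)\eps'$ agree modulo $\mm^{k+1}$, and we continue. So it suffices to show that $[o]$ vanishes in $H^3_L(M,M')$. By Lemma~\ref{hartogs} this is a local question.

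Let $V$ and $S$ be one of the given tubes and its shell. By Lemma~\ref{rigid} and formula \eqref{lead} with $i=k$, the class $[o]$ vanishes in $H^3_L(V,S)$. By \eqref{shell} it vanishes in $H^3_L(V,V\setminus Z)$. On an arbitrary tube, $[o]$ is a Laurent series whose coefficients vanish on a dense set, so it is zero. The points of $Z$ which lie in no tube form an analytic set of codimension $\geq4$, and Lemma~\ref{hartogs} shows that $[o]$ vanishes there too.
\end{proof}

\section{Deformations near the wild locus}\label{s3}

In this section $(X,\pi)$ is a generically symplectic holomorphic Poisson manifold of complex dimension $2n$, there is no flux, and we fix a class $c\in H^2(X\setminus D,\CC)\otimes\mm$.

\subsection{Poisson representatives}

Let $\beta$ be a series of closed admissible forms without constant term. Decomposing it by type, we form the Schur complement
\[
E(\beta)=\beta^{0,2}-\beta^{1,1}(\sigma+\beta^{2,0})^{-1}\beta^{1,1},\qquad(\sigma+\beta^{2,0})^{-1}=\pi-\pi\beta^{2,0}\pi+\cdots.
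\]
By Lemma~\ref{tame} this is a series of smooth $(0,2)$-forms. We call $\beta$ a \emph{Poisson representative} if it represents $c$ and $E(\beta)=0$. Any strongly logarithmic representative is an example, since it has type $(2,0)$.

\begin{lemma}\label{rank}
\begin{enumerate}
\item If $E(\beta)\equiv0\bmod\mm^k$, then its degree $k$ part $E_k$ is $\delbar$-closed. Adding $d\gamma$ to $\beta$, for a $(0,1)$-form $\gamma$ of degree $k$ in $t$, changes $E_k$ by $\delbar\gamma$.
\item If $\beta$ is a Poisson representative on a shell $S\subset V$, then $\eps_\beta$ is gauge equivalent to the restriction of a family on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\sigma+\beta-E(\beta)$ has rank $2n$, so its $(n+1)$st power is zero. Hence
\[
(\sigma+\beta)^{n+1}\equiv(n+1)\,\sigma^n\wedge E_k\mod\mm^{k+1}.
\]
The left side is closed, so $\delbar E_k=0$. The rest of (1) is immediate from the definition.

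If $E(\beta)=0$, the kernel of $\sigma+\beta$ is the graph of the smooth map $-(\sigma+\beta^{2,0})^{-1}\beta^{1,1}:T^{0,1}\to T^{1,0}$. It is involutive because $\sigma+\beta$ is closed, so it is a formal deformation of the complex structure of $S$. Since $H^1(S,\sT)=0$, a formal diffeomorphism takes it back to $T^{0,1}$. The transformed family contains $T^{0,1}$, and so equals $T^{0,1}\oplus\mathrm{graph}(\pi_t)$ for a formal holomorphic Poisson structure $\pi_t$ on $S$. Its coefficients extend to $V$.
\end{proof}

\subsection{Poisson blow-ups}

From now on we work near a general point of a codimension three component of the wild locus, again denoted by $Z$. We fix functions $w=(w_i)$ restricting to coordinates on $Z$, and call their level sets \emph{slices}. The flow of a holomorphic logarithmic vector field preserves $D$, and hence also $Z$. So all such vector fields are tangent to $Z$.

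Assign positive weights $k_i$ to coordinates $x_i$ cutting out a submanifold, the weights $-k_i$ to $\del_{x_i}$, and weight zero to the other coordinates. The \emph{weight} of a tensor is the least weight of its terms. If $e$ is a local equation for the exceptional divisor of the weighted blow-up, the vector fields $e^{k_i}\del_{x_i}$ are holomorphic and tangent to $e=0$. Therefore, if $\pi$ has weight $\geq0$, it lifts to the blow-up, and the degeneracy locus of the lift is the preimage of $D$.

\begin{lemma}\label{curve}
If $C=\{x=y=0\}$ is a submanifold of codimension two along which $f=0$ is singular, then $\pi$ has weight $\geq0$ for the weights $(1,1)$.
\end{lemma}
\begin{proof}
Logarithmic vector fields are tangent to $C$. Applying this to Hamiltonian vector fields, we see that $\{x,\cdot\}$ and $\{y,\cdot\}$ vanish on $C$. Applying it to the modular vector field, we see that $\del_x\{x,y\}$ and $\del_y\{x,y\}$ do too.
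\end{proof}

\begin{proposition}\label{cases}
Near a general point of $Z$ there are coordinates $(x,y,z,w)$ with $Z=\{x=y=z=0\}$ in which one of the following holds.
\begin{enumerate}
\item[(i)] $\pi$ has weight $\geq0$ for the weights $(1,1,1)$.
\item[(ii)] $f=x^d+\sum_{i=1}^d a_i(y,z,w)x^{d-i}$ with $a_i\in(y,z)^{2i}$, and $\pi$ has weight $\geq0$ for $(2,1,1)$.
\item[(iii)] $f=x^2+y^3+a(z,w)z^4y+b(z,w)z^6$, and $\pi$ has weight $\geq0$ for $(3,2,1)$.
\item[(iv)] The local complement of $D$ has vanishing $H^2$ with complex coefficients.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I=(x,y,z)$, a Poisson ideal, and put
\[
\alpha=A_1dx+A_2dy+A_3dz,\qquad A_1=\{y,z\},\quad A_2=\{z,x\},\quad A_3=\{x,y\}.
\]
Tangency of the modular vector field to $Z$ says that, on each slice, the linear part of $\alpha$ is closed. It is thus the derivative of a quadratic form. If this form is identically zero, we are in case (i).

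Otherwise, choose the $x$-axis outside the tangent cone of $D$ and not isotropic for the quadratic form, and take the $(y,z)$-plane orthogonal to it. After rescaling,
\begin{equation}\label{linear}
A_1\in x+I^2,\qquad A_2,A_3\in(y,z)+I^2.
\end{equation}
We may take $f$ to be a Weierstrass polynomial in $x$ whose degree $d\geq2$ is its multiplicity along $Z$. Substitute $(y,z)=(r,ru)$. For general $(u,w)$ the roots $\xi$ of $f$ are distinct Puiseux series in $r$, of order at least one, with coefficients holomorphic in $(u,w)$.

\medskip\noindent{\bf Step 1.} \emph{Either all roots have order $\geq2$, or $d=2$ and their difference has order $<2$.}

The Hamiltonian vector fields of $z$ and $y$ are tangent to each sheet $x=\xi$. On that sheet, therefore,
\begin{equation}\label{tangent}
A_1\xi_y+A_2=-\sum\xi_{w_i}\{w_i,z\},\qquad A_1\xi_z+A_3=\sum\xi_{w_i}\{w_i,y\}.
\end{equation}
With $G=yA_2+zA_3$ and $R_i=z\{w_i,y\}-y\{w_i,z\}$, these combine to give
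\begin{equation}\label{ode}
A_1\,r\del_r\xi+G=\sum\xi_{w_i}R_i .
\end{equation}
For $x=O(r)$, it follows from \eqref{linear} and $\{w_i,I\}\subset I$ that
\[
A_1=x+O(r^2),\quad\del_xA_1=1+O(r),\quad\del_xG=O(r^2),\quad R_i=O(r^2),\quad\del_xR_i=O(r).
\]
If some root has order $\geq2$, then \eqref{ode} gives $G|_{x=0}=O(r^4)$. If some root has leading term $\kappa r^\lambda$ with $\lambda<2$, then it gives $G|_{x=0}=-\lambda\kappa^2r^{2\lambda}+\cdots$. So either all roots have order $\geq2$, or all have leading term $\pm\kappa r^\lambda$.

In the second case, suppose that two roots have the same leading term $\kappa r^\lambda$, and let $\kappa'r^{\lambda'}$ be the leading term of their difference. Subtract their equations \eqref{ode}. The first term contributes
\[
(\lambda+\lambda')\kappa\kappa'\,r^{\lambda+\lambda'}+\cdots,
\]
while the other terms contribute $O(r^{\lambda'+2})$. This is a contradiction. So there are just two roots, with opposite leading terms.

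\medskip\noindent{\bf Step 2.} \emph{If all roots have order $\geq2$, then (ii) holds.}

The assertion about $f$ is clear. By \eqref{tangent}, $A_2$ and $A_3$ are $O(r^3)$ on a sheet, and hence on $x=0$. Thus they lie in $xI+(y,z)^3$ and have weight $\geq3$, while $A_1$ has weight $\geq2$. Tangency of the Hamiltonian vector field of $w_i$ gives $\{x,w_i\}=\{\xi,w_i\}=O(r^2)$ on a sheet, so $\{x,w_i\}$ has weight $\geq2$. Finally, $\{y,w_i\}$ and $\{z,w_i\}$ lie in $I$.

\medskip\noindent{\bf Step 3.} \emph{Otherwise (iii) or (iv) holds.}

Completing the square, we have $f=x^2+h(y,z,w)$ with $h$ of order two or three. By the classification of double points, either $f$ can be put in the form given in (iii), or the general slice of $D$ is a Du Val singularity, a Whitney umbrella, or a normal crossing. The last is excluded since $Z$ is wild. The link of a Du Val singularity is a rational homology sphere. The link of the umbrella is obtained from $S^3$ by identifying antipodal points on a circle. In both cases the link has $b_2=0$, and (iv) follows from Alexander duality and generic topological triviality along $Z$.

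It remains to bound the weight of $\pi$ when $f$ is as in (iii). Let $f_0$ be the part of $f$ of weight six. Suppose that the lowest part $v$ of a logarithmic vector field has negative weight. Then $v(f_0)=0$. By tangency to $Z$, we have $v=v_1\del_x+v_2\del_y$, where $v_1,v_2$ have weight below three and so do not involve $x$. The equation $2xv_1+v_2\del_yf_0=0$ then forces $v=0$. Hence $\pi(dw_i)$ and $\pi(d\log f)$ have weight $\geq0$.

If $\pi$ had negative weight, its lowest part would therefore be tangent to the slices and would annihilate $df_0$. The corresponding part $\alpha_0\neq0$ of $\alpha$ would have weight below six and satisfy $\alpha_0\wedge df_0=0$ on each slice. The partial derivatives of $f_0$ have no common factor, so $\alpha_0$ would be a polynomial multiple of $df_0$. Its weight makes this impossible.
\end{proof}

In cases (ii) and (iii) the weighted blow-up is an orbifold. Its orbifold points are isolated in each slice and miss the strict transform of $D$, so the divisor is smooth in the orbifold charts around them. Proposition~\ref{adm} and the Dolbeault theorem hold there with invariant forms.

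\subsection{Existence of Poisson representatives}

\begin{definition}
Let $W\subset Z$ be a relatively compact polydisc in the coordinates $w$. We say that $Z$ is \emph{solvable over $W$} if every neighbourhood of $\overline W$ in $X$ contains a tube with base $W$, some shell of which carries a Poisson representative.
\end{definition}

This property passes to smaller polydiscs. Let $p:Y\to X$ be one of the blow-ups in Proposition~\ref{cases}(i)--(iii), or the blow-up of a submanifold $C\supset Z$ as in Lemma~\ref{curve}. It does not change the complement of the divisor, so $c$ is also a class for $Y$. The wild locus of $Y$ has dimension at most $\dim Z$, and $p$ is proper. Over a neighbourhood of a general point of $Z$, this locus is therefore a disjoint union of submanifolds $Z_1,\dots,Z_l$, with $l\geq0$, each mapping isomorphically to $Z$.

\begin{lemma}\label{descent}
If every $Z_i$ is solvable over $W$, then so is $Z$.
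\end{lemma}
\begin{proof}
Let $V=\{|x|<\rho\}$ be a small tube with base $W$, and let $S=\{|x|>r\}$ be a shell in it. Replace $Y$ by $p^{-1}(V)$. The higher direct images of $\OO_Y$ vanish, so $H^2(Y,\OO)=0$.

Inside $p^{-1}\{|x|<r/2\}$ choose disjoint tubes $V_i$ around the $Z_i$, with Poisson representatives on shells $V_i\setminus K_i$. If $p$ blows up $C$, take coordinates with $C=\{x_1=x_2=0\}$ and add to the list
\[
V_0=p^{-1}\{|x_1|<r,\ |x_2|<r,\ r/2<|x_3|<\rho\},\qquad K_0=\emptyset.
\]
This is the preimage of a tame Stein set, so by Proposition~\ref{adm}(2) it carries a strongly logarithmic representative. Each $V_i$ satisfies $H^1(V_i,\OO)=0$.

We shall repeatedly shrink the $V_i$, by decreasing the radii of the tubes and tightening the inequalities involving $r$ in $V_0$. This preserves $H^1(V_i,\OO)=0$. The total amount of shrinking is chosen so small that the $V_i$ always contain fixed neighbourhoods of the $K_i$ and of $p^{-1}(C\cap S)$.

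By Proposition~\ref{adm}(1), $c$ has an admissible representative $\beta$ on $Y\setminus\bigcup K_i$. It differs from the chosen one on $V_i\setminus K_i$ by the derivative of a logarithmic 1-form. Cutting these forms off and shrinking, we may assume that $\beta$ equals the chosen representative on each $V_i\setminus K_i$.

Suppose that $E(\beta)\equiv0\bmod\mm^k$. Its degree $k$ part vanishes on each $V_i\setminus K_i$, and so extends by zero to a $\delbar$-closed form on $Y$. Write this form as $\delbar\gamma$. On $V_i$ we have $\gamma=\delbar h_i$. Subtracting $\delbar$ of a cut-off of $h_i$ and shrinking, we may assume that $\gamma=0$ on each $V_i$. By Lemma~\ref{rank}(1), replacing $\beta$ by $\beta-d\gamma$ gives $E(\beta)\equiv0\bmod\mm^{k+1}$, and it leaves $\beta$ unchanged on the $V_i$.

In the limit we obtain a Poisson representative on $p^{-1}(S)$. It is strongly logarithmic near $p^{-1}(C\cap S)$, and elsewhere over $S$ the map $p$ is an isomorphism. It therefore defines a Poisson representative on $S$.
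\end{proof}

\begin{theorem}\label{local}
Every nonempty open subset of $Z$ contains a polydisc over which $Z$ is solvable.
\end{theorem}
\begin{proof}
Suppose that some open subset contains no such polydisc. By Lemma~\ref{descent}, after any of the blow-ups above, one of the $Z_i$ has the same defect over a smaller open set. Rename it $Z$ and continue. We obtain an infinite sequence of blow-ups, whose centres we are free to choose among those allowed.

At each step we pass to a general polydisc, relatively compact in the previous one, so that the orders of vanishing and the curves considered below behave in every slice as they do along $Z$. These polydiscs have a common point $w_0$. We shall choose the centres so that the sequence resolves the slice at $w_0$, which contradicts the fact that $Z$ is always wild.

Case (iv) of Proposition~\ref{cases} never occurs, since there $\beta=0$ is a Poisson representative. If case (iii) occurs at the start, we perform that blow-up and start again. It cannot occur after a blow-up, since $D$ then has a smooth component through $Z$. The rest is a form of the Levi--Zariski procedure \cite{Zar}. We give the details, because in case (ii) the order of the blow-ups is imposed on us.

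\medskip\noindent{\bf Step 1.} \emph{The choice of centres.}

Write $f=f_1f_2f_3$, where $f_1$ is the strict transform of the initial equation, and $f_2$ and $f_3$ define the exceptional components labelled \emph{old} and \emph{new}. Let $d$ and $\mu$ be the multiplicities of $f_1$ and $f_1f_2$ along $Z$. A component is new when it is created. At the start, and whenever $d$ drops, we declare all exceptional components old and choose coordinates in which, up to a unit,
\[
f_1=x^d+a_2(y,z,w)x^{d-2}+\dots+a_d(y,z,w).
\]
The points where $f_1$ has multiplicity $d$ lie in $\Sigma=\{x=0\}$. Expand $f_1f_2=\sum b_i(y,z,w)x^i$ and put
\[
\fa=\big(b_i^{\,\mu!/(\mu-i)}:\ i<\mu\big)\subset\OO_\Sigma.
\]
Then $f_1f_2$ has multiplicity $\mu$ exactly at the points of $\Sigma$ where $\fa$ has order $\geq\mu!$. If $\fa$ has order $\geq\mu!$ along a smooth hypersurface $C$ of $\Sigma$ which contains $Z$ and has normal crossings with $f_3=0$, we blow up any such $C$. Otherwise we blow up $Z$.

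As long as $d$ does not drop, the next $Z$ lies on the strict transform of $\Sigma$, the form of $f_1$ is retained, and $f_3$ is a monomial in $y,z$. The centre lies in every exceptional component through $Z$, except possibly one new component to which it is transverse. Hence $f_2f_3=0$ keeps normal crossings. If $d=0$ or $\mu=1$, then $D$ has normal crossings, which is impossible. So $d\geq1$ and $\mu\geq2$ at every step, and $\fa\neq0$ because $f$ is reduced.

\medskip\noindent{\bf Step 2.} \emph{These centres are allowed.}

Since $\mu\geq2$, Lemma~\ref{curve} applies to $C$. If the centre is $Z$, then case (i) allows the ordinary blow-up. In case (ii) the tangent cone of $D$ is a multiple hyperplane, so $f_3=1$ and this hyperplane is tangent to $\Sigma$. After the ordinary blow-up, the strict transform of $f$ has multiplicity $\mu$ all along the intersection of the exceptional divisor with the strict transform of $\Sigma$. Our rule lets us blow up this intersection next. The complement of the orbifold points in the $(2,1,1)$ blow-up is an open subset of the result. So the weighted blow-up carries out two consecutive steps of the rule.

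\medskip\noindent{\bf Step 3.} \emph{The sequence is finite.}

The pair $(d,\mu)$ never increases lexicographically, so it is eventually constant. From then on, consider the slice at $w_0$, in which $\Sigma$ is a smooth surface. Blowing up $C$ leaves $\Sigma$ unchanged, and blowing up $Z$ blows up a point of $\Sigma$. In both cases $\fa$ is pulled back and divided by the $\mu!$-th power of the exceptional equation.

There cannot be infinitely many consecutive steps of the first kind. After enough steps of the second kind, principalization on surfaces gives $\fa=(y^uz^v)$, with $f_3$ a monomial in the same coordinates. Now a step of the first kind lowers $u$ or $v$. A step of the second kind occurs only if $u,v<\mu!$, and it replaces one exponent by $u+v-\mu!<\min(u,v)$ without increasing the other. So $u+v$ decreases at every step, a contradiction.
\end{proof}

\section{The period map}\label{s4}

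Now let $M$ be compact, so that $U$ has finite-dimensional homology. Fix smooth cycles $\Gamma_i$ giving a basis of $H_2(U,\CC)$. If $\eps$ is small or formal, then near these cycles $L_\eps$ is the graph of a 2-form $\sigma_\eps$. We define its \emph{period} by
\[
\sP(\eps)\in H^2(U,\CC),\qquad\langle\sP(\eps),\Gamma_i\rangle=\int_{\Gamma_i}(\sigma_\eps-\sigma).
\]
By \eqref{velocity}, the period of a family is gauge invariant. If $H$ is fixed, it does not depend on the cycles, and it is the period of \cite[\S3.2]{CG}.

Let $\sH$ be the complex span of real closed 3-forms representing a basis of the kernel of $H^3(M,\RR)\to H^3(U,\RR)$. A structure close to $\JJ$ is of symplectic type near a compact set carrying $H_3(U,\RR)$, so its flux is exact there. Thus $\sH$ contains all the directions in which $[H]$ could move.

\begin{theorem}\label{formal}
Let $\JJ$ be a generically symplectic structure on the compact manifold $M$, and let $\eta\in\sH\otimes\mm$. The period defines a bijection from gauge equivalence classes of logarithmic families with flux $\eta$ to $H^2(M\setminus D,\CC)\otimes\mm$.
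\end{theorem}
\begin{proof}
On $U$, the form $\eta$ has a primitive with any prescribed integrals over the $\Gamma_i$. By Proposition~\ref{adm}(1) we may replace it by an admissible primitive $\beta$ on $M'$, unique up to the derivative of a logarithmic 1-form. By Lemma~\ref{moser}, the gauge class of $\eps_\beta$ is determined by the period. It remains to verify the hypothesis of Proposition~\ref{extend} for $\eps_\beta$.

In a chart, write $\eta=db$ with $b\in\Omega^2\otimes\mm$. The B-field transformation by $-b$ removes the flux, intertwines the gauge groups, and replaces $\beta$ by the closed admissible form $\beta-b$. Let $c$ be its class. Theorem~\ref{local} provides tubes covering a dense subset of the codimension three part of $Z$, each with a Poisson representative $\beta'$ of $c$ on a shell. On that shell, $\eps_{\beta-b}$ is gauge equivalent to $\eps_{\beta'}$, by Proposition~\ref{adm}(1) and Lemma~\ref{moser}. By Lemma~\ref{rank}(2), it is then gauge equivalent to the restriction of a family on the tube.
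\end{proof}

To pass to actual deformations we use Kuranishi's construction, with $\eta\in\sH$ as a parameter. Choose a metric, let $\mathbf G$ be the Green operator of $d_L$, and identify $H^2_L(M)$ with the harmonic forms. By the implicit function theorem in a Sobolev space of high order, the equation
\begin{equation}\label{kur}
\eps+d_L^*\mathbf G\big(F(\eps,\eta)-d_L\eps\big)=h
\end{equation}
has a unique small solution $\eps(h,\eta)$, holomorphic in small $(h,\eta)\in H^2_L(M)\times\sH$. It is smooth on $M$ by elliptic regularity. Let $\wt\Kur$ be the analytic germ whose ideal is generated by the pointwise components of $F(\eps(h,\eta),\eta)$. Its points with real $\eta$ are generalized complex structures integrable for $H+\eta$. Its fibre $\Kur$ over $\eta=0$ is the Kuranishi space of \cite{Gu}. We say that $\JJ$ is \emph{unobstructed} if $\Kur$ is smooth.

\begin{theorem}\label{main}
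For every generically symplectic generalized complex structure on a compact manifold, the map of analytic germs
\[
(\eta,\sP):\wt\Kur\longrightarrow\big(\sH\times H^2(M\setminus D,\CC),\,0\big)
\]
has a holomorphic section. In particular, so does $\sP:\Kur\to(H^2(M\setminus D,\CC),0)$. For all small $c\in H^2(M\setminus D,\CC)$ and all small real $\eta\in\sH$, there is a deformation of $\JJ$ with period $c$ and flux $H+\eta$.
\end{theorem}
\begin{proof}
Let $t$ be linear coordinates on the target, and write the tautological point as $(\eta_t,c_t)$. Theorem~\ref{formal} gives a family $\eps$ with flux $\eta_t$ and period $c_t$. Removing exact components order by order by gauge transformations, we may assume that $d_L^*\eps=0$. Then $\eps$ solves \eqref{kur}, with $h(t)$ its harmonic part, and so $\eps=\eps(h(t),\eta_t)$.

Thus $h(t)$ is a formal solution of finitely many analytic equations: those of $\wt\Kur$, together with $\sP(\eps(h,\eta_t))=c_t$. By Artin's theorem \cite{Artin}, such a system has convergent solutions agreeing with a given formal one to any prescribed order. Any of these is a section.
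\end{proof}

\begin{remark}
The logarithmic family is canonical, and the section can be made to agree with it to any finite order. We do not prove that the logarithmic family itself converges in general.
\end{remark}

\begin{corollary}\label{torelli}
The two maps in Theorem~\ref{main} are isomorphisms if and only if the restriction $H^2_L(M)\to H^2(M\setminus D,\CC)$ is injective. This holds, so that $\JJ$ is unobstructed, whenever $\JJ$ is locally a product of stable structures outside an analytic set $A$ of codimension $\geq3$. In particular it holds if $D$ is reduced and normal.
\end{corollary}
\begin{proof}
The restriction map is the derivative of $\sP$ on $\Kur$. If it is injective, then both maps are embeddings of germs, and an embedding with a section is an isomorphism. The converse is clear.

By the Darboux theorem of \cite{CG}, a product of stable structures has charts with $\pi=\sum w_i\del_{w_i}\wedge\del_{z_i}$. The vector fields $w_i\del_{w_i}$ are Hamiltonian, so averaging over the torus rotating the $w_i$ acts as the identity on Poisson cohomology. The invariant polyvector fields correspond under $\pi$ to the invariant logarithmic forms, which compute the cohomology of the complement. Hence $H^\bullet_L(M\setminus A)=H^\bullet(U,\CC)$. By Lemma~\ref{hartogs}, $H^2_L(M)$ injects into $H^2_L(M\setminus A)$.
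\end{proof}

\section{Deformations in dimension four}\label{s5}

In this section $M$ is compact of real dimension four, and $H$ is fixed. At a point of $D$, a chart is a bidisc with a holomorphic Poisson structure. Every point is tame.

\subsection{Reduced divisors}

\begin{theorem}\label{four}
If $D$ is reduced, then $\Kur$ is smooth of dimension $b_2(M\setminus D)+\chi(D)$, the period map is a submersion, and $\JJ$ has arbitrarily small deformations which are stable.
\end{theorem}
\begin{proof}
At smooth points of $D$ the structure is stable, so restriction to $U$ is a local quasi-isomorphism, as in the last proof. Hence $H^k_L(M,U)$ is a sum of local groups at the singular points $p$. These vanish for $k<2$ by Lemma~\ref{hartogs}.

Near $p$ write $\pi=f\del_x\wedge\del_y$. The cohomology of the local complement is generated by the forms $d\log f_i$, which are restrictions of the cocycles $\pi(d\log f_i)$, up to sign. So the local restriction map is surjective in all degrees. Moreover, there is no local Poisson cohomology above degree two. Writing $K_p$ for the kernel of the local restriction map in degree two, we obtain
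\begin{equation}\label{ses}
0\to\bigoplus_pK_p\to H^2_L(M)\to H^2(U,\CC)\to0,\qquad H^k_L(M)=H^k(U,\CC)\quad(k\neq2).
\end{equation}

Over $U$, a family modulo $\mm^k$ is just a closed 2-form, and it extends to the next order. The obstruction in $H^3_L(M)$ therefore restricts to zero on $U$, and it vanishes by \eqref{ses}. So $\Kur$ is smooth and $\sP$ is a submersion.

The bivectors corresponding to $d\log f_i\wedge d\log f_k$ vanish at $p$. Correcting $\del_x\wedge\del_y$ by them gives an element of $K_p$ which is nonzero at $p$. This property depends only on the class, because $\pi$ vanishes to second order. Take a curve in $\Kur$ tangent to the sum of these elements. Near $p$, its anticanonical section has the form $s_t=f+tg+O(t^2)$, with $g$ smooth and $g(p)\neq0$.

At the zeros of $s_t$ near $p$ we have $|f|\geq C|t|$ for some $C>0$. By the \L ojasiewicz inequality, $|df|\geq C'|t|^\theta$ there, with $C'>0$ and $\theta<1$. Since $df$ is complex linear, $ds_t=df+O(t)$ is surjective at these zeros for small $t\neq0$. Elsewhere transversality persists, so the deformed structure is stable.

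Finally, the index of $\Omega^\bullet_L$ is a deformation invariant. For a stable structure it equals $\chi(M)$, by \eqref{ses} and because the divisor is a union of tori \cite{CG}. So $\sum\dim K_p=\chi(M)-\chi(U)=\chi(D)$.
\end{proof}

\subsection{Multiple components}

Blowing up a point of $D$ in a chart produces another generically symplectic structure \cite{BCL}. If $D$ is reduced and the point is a smooth point of $D$, then the new divisor is again reduced, and Theorem~\ref{four} applies. The next result shows that unobstructedness of all such blow-ups characterizes reduced divisors.

\begin{theorem}\label{obstructed}
Suppose that $D$ has a multiple component. The blow-up $\wt M$ of $M$ at $N>\dim H^2_L(M)$ general points of that component is obstructed.
\end{theorem}
\begin{proof}
After a B-field transformation, we may assume that near each of the points $p_i$ we have $H=0$ and $\pi=u\,w^k\del_w\wedge\del_z$, with $u$ a unit and $k\geq2$. Put $e=\sum t_i\chi_i\del_w$, where $\chi_i$ is a cut-off function equal to one near $p_i$. Near $p_i$, the family $\exp(\ad_e)L$ is the translate of $\pi$ by $t_i$ in the $w$-direction. Modulo $\mm^2$ this still vanishes at $p_i$, so it lifts to a first order family on $\wt M$.

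Suppose that $\wt M$ is unobstructed, and extend this to a family to all orders. On the blow-up of a bidisc we have $H^2(\OO)=H^1(\sT)=0$. Using the complement $T^{1,0}\oplus T^{*0,1}$ to $L$, we can therefore remove, order by order, the $(0,2)$-component of the family and then its Beltrami component. Cutting off the generators of these gauge transformations, which vanish modulo $\mm^2$, we may assume that the family is given by a holomorphic bivector near each exceptional curve.

A holomorphic bivector on the blow-up descends to one which vanishes at $p_i$. We thus obtain a family $L_t$ on $M$, equal to $\exp(\ad_e)L$ modulo $\mm^2$, whose anchor has vanishing determinant at each $p_i$.

As in the proof of Theorem~\ref{main}, write $L_t=\exp(\ad_{e'})L_{\eps(h(t),0)}$, with $e'\equiv e\bmod\mm^2$. Let $I\subset\mm$ be the ideal generated by the components of $h(t)$, and let $v$ be the vector part of $e'$. Modulo $I$, the determinant of the anchor of $L_t$ near $p_i$ is a unit times $(\exp(v)w)^{2k}$. Hence $I$ contains a power of each of the series
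\[
(\exp(v)w)(p_i)=t_i+O(\mm^2),\qquad i=1,\dots,N.
\]
These series generate $\mm$, so $I$ has height $N$. But $I$ has fewer than $N$ generators, contradicting Krull's height theorem.
\end{proof}

\end{document}
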